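\documentclass[onecolumn,conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\KC}{\mathrm{C}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tO}{\tilde{O}}
\allowdisplaybreaks[1]

\begin{document}
\title{Indivisibility of Complexity Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complexity profile of a $k$-tuple of strings lists the Kolmogorov complexities of its sub-tuples. The first of the 27 open problems of Romashchenko, Shen and Zimand asks whether half of a profile is again a profile, up to an error $O(\log n)$ for strings of length $n$. We show that it is not. For every $\gamma<1/9$ there is a $k$ such that, for each factor $0<\lambda<1$ and infinitely many $n$, some $k$-tuple of strings of length at most $n$ has a profile that cannot be scaled by $\lambda$ with error $n^{\gamma}$. We deduce this from a result on Shannon entropy: there is an almost entropic vector $\rho$ such that $n\rho$ is at distance at least $n^{\gamma}$ from the entropy vector of every quasi-uniform distribution, for all large $n$. The proof uses the information spectrum, which turns independent pieces of information into sums of real random variables, to limit how often a nearly uniform random variable can be halved. Finitely many entropy constraints, derived from Houghton's group, force more halvings than this limit allows.
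\end{abstract}

\begin{IEEEkeywords}
Divisibility of information, information spectrum, Kolmogorov complexity, almost entropic cone, quasi-uniform distributions.
\end{IEEEkeywords}

\section{Introduction}

Does every collection of correlated pieces of information have a half-size replica, in which each piece and each combination of pieces carries half as much information? The answer depends on how information is measured, so we begin by recalling the two standard measures.

In Shannon's theory, the pieces are random variables $V_{1},\ldots,V_{k}$, and their entropy vector consists of $H(V_{I})$ for the nonempty sets $I\subseteq[k]$. Replacing the whole tuple by a blank with probability $1-\lambda$ multiplies this vector by $\lambda$, up to one bit. The closure of the set of entropy vectors is in fact a convex cone \cite{zy97}, and its points are called almost entropic.

In algorithmic information theory, the pieces are strings $x_{1},\ldots,x_{k}$, and their \emph{complexity profile} consists of the Kolmogorov complexities $\KC(x_{I})$. Profiles obey the same linear inequalities as entropy vectors, up to an error $O(\log n)$ for strings of length at most $n$ \cite{hrsv}. An individual string cannot be blank half of the time, however. Question Q1 of Romashchenko, Shen and Zimand \cite{rsz} asks whether there always exist strings $x_{1}',\ldots,x_{k}'$ with
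\begin{equation}
\KC(x_{I}')=\lambda\,\KC(x_{I})+O(\log n)\quad\text{for all }I,\label{eq:q1}
\end{equation}
where $\lambda=1/2$ and $k$ is fixed. The answer is known to be positive for $k\le3$, and for integer $\lambda$ \cite{rsz,rom25}. The connection with the almost entropic cone also gives \eqref{eq:q1} with error $o(n)$. We are not aware of any earlier superlogarithmic lower bound on the error.

We answer the question in the negative, with a polynomial gap. For every $0<\gamma<1/9$ there is a $k$ with the following property. For each $0<\lambda<1$ and infinitely many $n$, there are strings $x_{1},\ldots,x_{k}$ of length at most $n$ such that all strings $x_{1}',\ldots,x_{k}'$ satisfy
\begin{equation}
\max_{I}\left|\KC(x_{I}')-\lambda\,\KC(x_{I})\right|>n^{\gamma}.\label{eq:main}
\end{equation}
This is Theorem \ref{thm:scale}. Our $k$ is large. We do not settle small values such as $k=4$, or non-integer factors $\lambda>1$.

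The approach comes from Li's study of the infinite divisibility of a single random variable \cite{li}. Li passes from a random variable to its information spectrum. Independent pieces then become summands, to which the theory of sums of real random variables applies, and divisibility is obstructed because not every distribution is a spectrum. We use both parts of this idea. The difficulty is that the obstruction has the size of one bit, whereas we must tolerate errors of $n^{\gamma}$ bits. We therefore construct many nearly independent observations of the same variables. Their information densities add, and Khintchine's inequality shows that a typical observation receives only a small share of the error. That observation then has an impossible spectrum. The outcome is Theorem \ref{thm:depth}, which concerns a number of variables growing with $n$. Theorem \ref{thm:force} generates all of these variables from a tuple of fixed size.

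Two consequences and the related literature are described below.

\subsection{Quasi-uniform Distributions and Finite Groups}

Every almost entropic vector is a limit of rescaled vectors of the form $(\log|G:\bigcap_{i\in I}G_{i}|)_{I}$, where the $G_{i}$ are subgroups of a finite group $G$ \cite{cy}. These are entropy vectors of quasi-uniform distributions, i.e., distributions whose marginals are all uniform on their supports. Theorem \ref{thm:ray} limits the speed of this approximation. It gives an almost entropic $\rho$ such that, for all large $n$, no quasi-uniform entropy vector is within $n^{\gamma}$ of $n\rho$.

\subsection{Time Sharing and Alphabet Sizes}

Random blanking reduces entropies but leaves the alphabets as large as before. Theorem \ref{thm:ray} shows that no other construction avoids a loss. Although $n\rho$ can be approximated arbitrarily well by entropy vectors, any approximation with error at most $n^{\gamma}$ has a variable whose alphabet is larger than its target entropy by more than $n^{\gamma}$ bits. For strings, \eqref{eq:main} with $\lambda=1/2$ shows that the set of profiles is not convex with logarithmic precision.

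\subsection{Other Work on Halving and Approximation}

A related question of Shen asks for a string $z$ such that conditioning on $z$ halves the complexities of given strings. This is possible for two strings \cite{sr} and impossible for three, as shown by Romashchenko \cite{rom25}. Since all profiles of triples can be scaled, that result does not decide \eqref{eq:q1}, which is stated as open in \cite{rom25}.

Several of our tools are borrowed. Group presentations were encoded in entropy constraints by K\"uhne and Yashfe \cite{ky} and Yashfe \cite{yashfe} to prove undecidability results. Our halving systems are approximate entropic versions of the tensor powers of the matroid $U_{2,3}$; iterated tensor products with this matroid were studied by B\'erczi et al.\ \cite{berczi}. The plan of forcing a large dimension by a fixed presentation, in which many small subsystems have short descriptions, follows Slofstra \cite{slofstra}. For its use with amenable groups, including Houghton's group \cite{houghton}, see \cite{dm} and the references there. These dimension bounds concern unitary matrices or permutations, while our random variables have no algebraic structure. We also use conditionally independent copies \cite{zy98}, a direct sum argument as in information complexity \cite{bjks}, and the method of conditioning on a random subset to remove correlations \cite{montanari,rt}.

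\subsection*{Notations}

Logarithms are to base $2$, and all random variables take finitely many values. We write $[k]=\{1,\ldots,k\}$, $V_{I}=(V_{i})_{i\in I}$, $a^{+}=\max\{a,0\}$, $a^{-}=(-a)^{+}$, and $\Vert T\Vert=\E|T|$ for a real random variable $T$. Plain Kolmogorov complexity is denoted by $\KC$. Distances between profiles or entropy vectors are in the maximum norm. The scale $n$ need not be an integer.

\section{Information Spectrum of a Halving}

The \emph{self information} of $A$ given $D$ is the real random variable $\iota(A|D):=-\log p_{A|D}(A|D)$. Its distribution is the \emph{information spectrum}. We also write
\begin{align*}
\iota(A;B|D) & :=\iota(A|D)-\iota(A|B,D)=\iota(B;A|D),\\
\tau(T_{1},\ldots,T_{\ell}|D) & :=\sum_{i=1}^{\ell}\iota(T_{i}|D)-\iota(T_{1},\ldots,T_{\ell}|D).
\end{align*}
Their means are $I(A;B|D)$ and the total correlation $\TC(T_{1},\ldots,T_{\ell}|D)$. The total correlation does not increase when some of the $T_{i}$ are dropped.

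Let $P\ll Q$ be pmf's, and let $L=\log(P/Q)$ be evaluated at a sample from $P$. Since $x\log(1/x)\le1$,
\begin{equation}
\E[L^{-}]\le1,\qquad\Vert L\Vert\le\E[L]+2.\label{eq:llr}
\end{equation}
This applies to $\iota(A;B|D)$, to $\tau$, and to $\log|\mathcal{A}|-\iota(A|D)$, where $\mathcal{A}$ is the alphabet of $A$.

A uniform pair $(x,y)$ of bit strings of equal length has three natural halves, namely $x$, $y$ and $x\oplus y$. The next definition is an approximate version of this example.

\begin{defn}
A triple $(A_{0},A_{1},A_{2})$ is a \emph{$\kappa$-halving of $A$ given $D$} if, for all $j\neq j'$,
\[
H(A_{j}|A,D)\le\kappa,\qquad H(A|A_{j},A_{j'},D)\le\kappa,\qquad I(A_{j};A_{j'}|D)\le\kappa.
\]
\end{defn}

These conditions involve only means, but they halve the self information itself.

\begin{prop}
\label{prop:half}For a $\kappa$-halving with $\kappa\ge1$,
\[
\Vert\iota(A|D)-2\iota(A_{j}|D)\Vert=O(\kappa),\qquad\Vert\iota(A|D)-\iota(A_{0},A_{1},A_{2}|D)\Vert=O(\kappa).
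\]
\end{prop}
\begin{IEEEproof}
The variable $\iota(A,A_{0},A_{1},A_{2}|D)$ exceeds each of $\iota(A|D)$, $\iota(A_{j},A_{j'}|D)$ and $\iota(A_{0},A_{1},A_{2}|D)$ by a nonnegative amount of mean at most $3\kappa$. This gives the second bound. Applying \eqref{eq:llr} to $\iota(A_{j};A_{j'}|D)$, we also get $\Vert\iota(A_{j}|D)+\iota(A_{j'}|D)-\iota(A|D)\Vert=O(\kappa)$ for each of the three pairs. Add two of these expressions and subtract the third.
\end{IEEEproof}
\medskip

The parts of an exact halving have entropy equal to the logarithm of an integer \cite{zy97}, so their spectrum cannot be concentrated at a value in $(0,1)$. We need a version of this gap for the information that a noisy observation provides about the three parts.

\begin{prop}
\label{prop:gap}There is a universal constant $\eta>0$ with the following property. Let $A=(A_{0},A_{1},A_{2})$, $T$ and $D$ be random variables, and let $1/4\le\theta\le1/2$. Let $T^{(j)}$ be drawn from $p_{T|A_{j},D}$, conditionally independently of $A$ given $(A_{j},D)$. Then at least one of the quantities
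\[
\Vert\iota(A_{j};T|D)-\theta\Vert,\qquad\Vert\iota(A;T|D)-2\theta\Vert,\qquad I(T^{(j)};A_{j'}|D)\quad(j\neq j')
\]
is larger than $\eta$.
\end{prop}
\begin{IEEEproof}
Suppose they are all at most $\epsilon^{2}$, where $\epsilon$ is small. Let $p=2^{-\theta}$. Let $P$ be the law of $(A,T,D)$, let $P_{j}$ be the law of $(A,T^{(j)},D)$, and let $Q=p_{D}\,p_{A|D}\,p_{T|D}$. Regarding the information densities as functions on the common alphabet, we have $P/Q=2^{\iota(A;T|D)}$ and $P_{j}/Q=2^{\iota(A_{j};T|D)}$. Define the events
\[
E_{j}:=\{|\iota(A_{j};T|D)-\theta|\le\epsilon\},\qquad E:=\{|\iota(A;T|D)-2\theta|\le\epsilon\}.
\]
By Markov's inequality, $P_{j}(E_{j})=P(E_{j})\ge1-\epsilon$ and $P(E)\ge1-\epsilon$. Hence
\[
Q(E_{j})=p+O(\epsilon),\qquad Q(E_{0}\cap E_{1}\cap E_{2})\ge p^{2}2^{-\epsilon}(1-4\epsilon).
\]
The event $E_{j'}$ depends only on $(A_{j'},T,D)$. On these coordinates the relative entropy of $P_{j}$ with respect to $Q$ is $I(T^{(j)};A_{j'}|D)$. By Pinsker's inequality,
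\[
Q(E_{j}\cap E_{j'})\le p\,2^{\epsilon}P_{j}(E_{j'})\le p\,2^{\epsilon}\left(Q(E_{j'})+\epsilon\right)=p^{2}+O(\epsilon).
\]
Inclusion-exclusion now gives
\[
1\ge Q(E_{0}\cup E_{1}\cup E_{2})\ge3p-2p^{2}-O(\epsilon)=1+(1-p)(2p-1)-O(\epsilon).
\]
Since $2^{-1/2}\le p\le2^{-1/4}$, this is false for a small enough universal $\epsilon$.
\end{IEEEproof}

\section{Polynomial Gap to Repeated Halving}

We now halve a random variable in $m$ compatible ways. The exact model is a uniform element of $(\mathbb{F}_{2}^{2})^{\otimes m}$, which can be halved along each tensor factor.

\begin{defn}
An \emph{$(n,\kappa)$-halving system of depth $m$} consists of random variables $U$ and $X_{w}$, $w\in\{0,1,2,*\}^{m}$, such that:
\begin{itemize}
\item Whenever $w_{i}=*$, the three variables obtained by changing $w_{i}$ to $0,1,2$ form a $\kappa$-halving of $X_{w}$ given $U$.
\item The \emph{root} $X_{*\cdots*}$ satisfies $\Vert\iota(X_{*\cdots*}|U)-n\Vert\le\kappa$.
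\end{itemize}
\end{defn}

The exact model has $n=2^{m}$. One more level of halving already requires a polynomial error.

\begin{thm}
\label{thm:depth}There is a universal constant $c_{0}$ such that, for all large $n$, every $(n,\kappa)$-halving system of depth $m=\lceil\log n\rceil+1$ with $\kappa\ge1$ satisfies
\[
\kappa\ge\frac{n^{1/9}}{(\log n)^{c_{0}}}.
\]
\end{thm}

In the proof, we cut the root into rows and into columns, and regard the columns as observations of one row. We show that the halvings of this row survive conditioning on columns, and that many columns become nearly independent after such conditioning. One of them will contradict Proposition \ref{prop:gap} unless $\kappa$ is large.

\begin{IEEEproof}
Everything is conditioned on $U$, which we omit from the notation. We write $\tO(x)$ for a quantity of absolute value at most $m^{O(1)}x$, with a universal exponent.

For a word $w$, let $\mu(w)=2^{-a}$, where $a$ is the number of its digits other than $*$. We say that $v$ \emph{refines} $w$ if it is obtained by filling in some stars of $w$. A \emph{partition} of $w$ is a set of words obtained from $\{w\}$ by repeatedly replacing a word with two of its three refinements at one star. The values of $\mu$ on a partition of $w$ sum to $\mu(w)$. By Proposition \ref{prop:half} and induction,
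\begin{equation}
\Vert\iota(X_{w})-n\mu(w)\Vert=O(\kappa).\label{eq:size}
\end{equation}
If $v$ refines $w$ and $\mathcal{P}$ is a partition of $w$, the chain rule gives
\begin{equation}
H(X_{v}|X_{w})\le m\kappa,\qquad H(X_{w}|X_{\mathcal{P}})\le|\mathcal{P}|\kappa.\label{eq:det}
\end{equation}

Let
\[
r:=2\lfloor2m/9\rfloor,\quad d:=m-2r,\quad b:=2^{r},\quad\ell:=\sqrt{b},\quad\theta:=n2^{-m}\in(1/4,1/2].
\]
Split each word into three parts of lengths $r,r,d$, and abbreviate a part consisting of stars by $*$. Identify $\{0,1\}^{r}$ with $\{0,\ldots,b-1\}$, and identify a dyadic interval in this set with its binary prefix followed by stars. Let $\mathcal{Y}$ consist of the words
\[
y_{i}:=0^{i}*^{d-i}\quad(0\le i\le d),\qquad y_{i,j}:=0^{i-1}j\,*^{d-i}\quad(i\in[d],\ j\in\{0,1,2\}).
\]
For $c,s\in\{0,\ldots,b-1\}$, define the row variables, the columns and the past by
\[
R_{c}^{y}:=X_{(c,*,y)},\qquad Z_{s}:=X_{(*,s,*)},\qquad\Gamma_{c}:=\left(X_{(I,*,y)}:\,I\subseteq\{0,\ldots,c-1\}\text{ dyadic},\ y\in\mathcal{Y}\right).
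\]
Write $R_{c}=R_{c}^{*}$, and define $\Gamma_{b}$ by the same formula. At most $r+1$ dyadic intervals end at $c$. Each of them other than $\{c\}$ is the union of a shorter one and an interval of the past. Thus \eqref{eq:det} gives
\begin{equation}
H(\Gamma_{c+1}|\Gamma_{c},R_{c})=\tO(\kappa).\label{eq:past}
\end{equation}

\emph{Step 1: Conditioning on columns.} Fix a set $S$ of columns, $i\in[d]$ and $j\neq j'$. We claim that
\begin{equation}
\frac{1}{b}\sum_{c}I(R_{c}^{y_{i,j}};R_{c}^{y_{i,j'}}|\Gamma_{c},Z_{S})=\tO(\kappa).\label{eq:rows}
\end{equation}
The set $\mathcal{Y}'=\{y_{1,1},\ldots,y_{i-1,1},y_{i,j},y_{i,j'}\}$ is a partition of $*^{d}$. For $y\in\mathcal{Y}'$, by \eqref{eq:size} and \eqref{eq:det},
\begin{align*}
\sum_{c}H(R_{c}^{y}|\Gamma_{c},Z_{S}) & \le H((R_{c}^{y})_{c}|Z_{S})\\
 & \le H(X_{(*,*,y)}|Z_{S})+\tO(b\kappa)\\
 & \le\sum_{s}H(X_{(*,s,y)}|Z_{S})+\tO(b\kappa)\\
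 & \le n\mu(y)(1-|S|/b)+\tO(b\kappa),
\end{align*}
where the last line uses that $(*,s,y)$ refines $(*,s,*)$ for $s\in S$. On the other hand, by \eqref{eq:det} and \eqref{eq:past},
\begin{align*}
\sum_{c}H((R_{c}^{y})_{y\in\mathcal{Y}'}|\Gamma_{c},Z_{S}) & \ge H(\Gamma_{b}|Z_{S})-\tO(b\kappa)\\
 & \ge n(1-|S|/b)-\tO(b\kappa),
\end{align*}
since $\Gamma_{b}$ contains the root and $H(Z_{s})=n/b+O(\kappa)$. Subtracting, we obtain $\sum_{c}\TC((R_{c}^{y})_{y\in\mathcal{Y}'}|\Gamma_{c},Z_{S})=\tO(b\kappa)$, which implies \eqref{eq:rows}.

\emph{Step 2: The spectrum of a column.} Fix $c$, and let $A_{j}:=R_{c}^{y_{d,j}}$ and $A:=(A_{0},A_{1},A_{2})$. In the rest of the proof, $V$ denotes a constant, or $R_{c}^{y}$ with $y\in\mathcal{Y}$, or $A$. Let $\omega_{V}$ be $0$, $\mu(y)$ or $2^{1-d}$ respectively, and put
\[
\alpha:=(c+\omega_{V})/b,\qquad h_{V}:=(1-\alpha)n/b.
\]
By \eqref{eq:size}--\eqref{eq:past}, $H(\Gamma_{c},V)\le\alpha n+\tO(b\kappa)$ and $H(Z_{0},\ldots,Z_{b-1})\ge n-O(b\kappa)$. Therefore
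\begin{equation}
H(Z_{0},\ldots,Z_{b-1}|\Gamma_{c},V)\ge bh_{V}-\tO(b\kappa).\label{eq:collow}
\end{equation}

For an upper bound, split the root along the digits of $c$, and then split row $c$ along the last $d$ digits as far as needed to isolate $V$. This gives a partition $\mathcal{P}\cup\mathcal{P}'$ of the root into at most $m+1$ words, all with middle part $*$, such that $\sum_{v\in\mathcal{P}}\mu(v)=\alpha$ and each $X_{v}$, $v\in\mathcal{P}$, is a component of $(\Gamma_{c},V)$. Let $v[s]$ be $v$ with its middle part changed to $s$. These words form a partition of $(*,s,*)$. List the variables $X_{v[s]}$, $v\in\mathcal{P}'$, as $B=(B_{1},B_{2},\ldots)$, and let $D'=(\Gamma_{c},V,Z_{S})$ for any set $S$. Pointwise,
\[
\iota(Z_{s}|D')\le\iota(Z_{s},B|D')=\iota(Z_{s}|B,D')+\sum_{a}\big(\iota(B_{a})-\iota(B_{a};B_{[a-1]},D')\big).
\]
The first term on the right is nonnegative, and has mean $\tO(\kappa)$ by \eqref{eq:det}. Using \eqref{eq:size} and \eqref{eq:llr} for the sum, we get
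\begin{equation}
\E\left[\left(\iota(Z_{s}|\Gamma_{c},V,Z_{S})-h_{V}\right)^{+}\right]=\tO(\kappa).\label{eq:colup}
\end{equation}

\emph{Step 3: Nearly independent columns.} Let $\pi$ be a uniformly random ordering of the columns, independent of the system. For fixed $c$ and $V$, let
\[
e(a):=H(Z_{\pi(a)}|Z_{\pi(1)},\ldots,Z_{\pi(a-1)},\pi,\Gamma_{c},V),\qquad a\in[b].
\]
This sequence is non-increasing by exchangeability. We have $e(1)\le h_{V}+\tO(\kappa)$ by \eqref{eq:colup}, and its average is at least $h_{V}-\tO(\kappa)$ by \eqref{eq:collow}. Hence
\begin{equation}
e(a)=h_{V}+\tO(\kappa)\quad\text{for }a\le3b/4.\label{eq:e}
\end{equation}
From now on, let $c$ be uniform on $\{0,\ldots,b-1\}$ and $J$ be uniform on $\{0,\ldots,b/2-1\}$, independent of each other, of $\pi$ and of the system. Put
\[
D:=(c,\pi,J,\Gamma_{c},Z_{\pi(1)},\ldots,Z_{\pi(J)}),\qquad T_{i}:=Z_{\pi(J+i)}\quad(i\in[\ell]).
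\]
For large $n$ we have $b/2+\ell\le3b/4$. Telescoping over $J$ and using $\ell^{2}=b$,
\begin{equation}
\TC(T_{1},\ldots,T_{\ell}|D,V)=\sum_{i=1}^{\ell}\E[e(J+1)-e(J+i)]\le\frac{2\ell^{2}}{b}\E[e(1)-e(3b/4)]=\tO(\kappa).\label{eq:tc}
\end{equation}
The positive part of $\iota(T_{i}|D,V)-h_{V}$ is controlled by \eqref{eq:colup}, and its mean by \eqref{eq:e}. Thus $\Vert\iota(T_{i}|D,V)-h_{V}\Vert=\tO(\kappa)$. Write $\xi_{i}(V):=\iota(V;T_{i}|D)$. The values of $h_{V}$ for constant $V$ and for $V=R_{c}$ differ by $n/b^{2}=2^{d}\theta$, so for every $i$,
\begin{equation}
\Vert\xi_{i}(R_{c})-2^{d}\theta\Vert=\tO(\kappa).\label{eq:cell}
\end{equation}

\emph{Step 4: Dividing the error among the columns.} For $S\subseteq[\ell]$ we have the identity
\begin{equation}
\sum_{i\in S}\xi_{i}(V)=\iota(V|D)-\iota(V|D,T_{S})+\tau(T_{S}|D)-\tau(T_{S}|D,V).\label{eq:add}
\end{equation}
Both $\tau$ terms have norm $\tO(\kappa)$ by \eqref{eq:tc} and \eqref{eq:llr}. The set of columns revealed by $(D,T_{S})$ is independent of $c$. By \eqref{eq:rows}, for each $a\in[d]$ the triple $(R_{c}^{y_{a,j}})_{j}$ is therefore an $\tO(\kappa)$-halving of $R_{c}^{y_{a-1}}$ given $(D,T_{S})$. (The two conditional entropy bounds in the definition persist under any conditioning.) This includes the case $S=\emptyset$.

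Let $(\Delta_{i})_{i\in[\ell]}$ be any one of the $3d+1$ sequences
\begin{equation}
\xi_{i}(R_{c}^{y_{a-1}})-2\xi_{i}(R_{c}^{y_{a,j}})\quad(a\in[d],\ j\in\{0,1,2\}),\qquad\xi_{i}(R_{c}^{y_{d-1}})-\xi_{i}(A).\label{eq:defects}
\end{equation}
By \eqref{eq:add} and Proposition \ref{prop:half}, $\Vert\sum_{i\in S}\Delta_{i}\Vert=\tO(\kappa)$ for every fixed $S$. Hence $\Vert\sum_{i}\epsilon_{i}\Delta_{i}\Vert=\tO(\kappa)$ for every fixed choice of signs $\epsilon_{i}=\pm1$. For independent uniform signs and real numbers $x_{i}$, Khintchine's inequality states that $\E|\sum_{i}\epsilon_{i}x_{i}|\ge(\sum_{i}x_{i}^{2}/3)^{1/2}$, which is at least $\sum_{i}|x_{i}|/\sqrt{3\ell}$. Applying it at each sample point yields
\begin{equation}
\frac{1}{\ell}\sum_{i=1}^{\ell}\Vert\Delta_{i}\Vert=\tO(\kappa/\sqrt{\ell}).\label{eq:khin}
\end{equation}

Next, draw $(T_{1}^{(j)},\ldots,T_{\ell}^{(j)})$ from the law of $T_{[\ell]}$ given $(A_{j},D)$, conditionally independently of $A$. For $j'\neq j$, by data processing, \eqref{eq:rows} and \eqref{eq:tc},
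\begin{align}
\sum_{i=1}^{\ell}I(T_{i}^{(j)};A_{j'}|D) & \le I(T_{[\ell]}^{(j)};A_{j'}|D)+\TC(T_{[\ell]}|D)\nonumber \\
 & \le I(A_{j};A_{j'}|D)+\TC(T_{[\ell]}|D)=\tO(\kappa).\label{eq:weak}
\end{align}
By \eqref{eq:khin} and \eqref{eq:weak}, there is one index $i$ for which all variables in \eqref{eq:defects} have norm $\tO(\kappa/\sqrt{\ell})$, and all six quantities $I(T_{i}^{(j)};A_{j'}|D)$ are $\tO(\kappa/\sqrt{\ell})$. Starting from \eqref{eq:cell} and halving $d$ times, we find that $\Vert\xi_{i}(A_{j})-\theta\Vert$ and $\Vert\xi_{i}(A)-2\theta\Vert$ are $\tO(\kappa2^{-d}+\kappa/\sqrt{\ell})$. Since $2^{d}\ge n^{1/9}$ and $\sqrt{2\ell}\ge n^{1/9}$, Proposition \ref{prop:gap} with $T=T_{i}$ gives $\eta\le\tO(\kappa n^{-1/9})$, as required.
\end{IEEEproof}

\section{A Profile that Forces Repeated Halving}

The system in Theorem \ref{thm:depth} has $4^{m}$ variables. We now describe one vector $\rho$, on a fixed number of variables, that produces such systems for every $m$.

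Fix an integer $q\ge1$. Define linear maps on $\mathbb{F}_{2}^{2}$ by
\[
P_{*}(x,y)=(x,y),\quad P_{0}(x,y)=(x,0),\quad P_{1}(x,y)=(y,0),\quad P_{2}(x,y)=(x+y,0).
\]
For $w\in\{0,1,2,*\}^{q}$, let $P_{w}=P_{w_{1}}\otimes\cdots\otimes P_{w_{q}}$, acting on $\mathbb{B}:=(\mathbb{F}_{2}^{2})^{\otimes q}$. Consider the set of sites $\Omega=\mathbb{Z}\cup\{1',2',\ldots\}$ and the following three permutations, which belong to Houghton's group $H_{3}$:
\begin{itemize}
\item $t$ maps $i\mapsto i+1$ on $\mathbb{Z}$ and fixes the primed sites.
\item $u$ maps $\cdots\mapsto2'\mapsto1'\mapsto1\mapsto2\mapsto\cdots$ and fixes the integers $i\le0$.
\item $\sigma$ exchanges $1$ and $2$.
\end{itemize}
Write $\bar{t},\bar{u}$ for the inverses of $t,u$. For a triple $l=(l_{1},l_{2},l_{3})$ of nonnegative integers, let
\[
\Omega_{l}:=\{1-l_{1},\ldots,0\}\cup\{1,\ldots,l_{2}\}\cup\{1',\ldots,l_{3}'\},\qquad\mathbb{V}_{M}:=\bigoplus_{l_{1}+l_{2}+l_{3}=M}\mathbb{B}^{\otimes\Omega_{l}}.
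\]
The \emph{letters} are $t,\bar{t},u,\bar{u},\sigma$, together with symbols $a_{w},a_{w}'$ for $w\in\{0,1,2,*\}^{q}$. They act on $\mathbb{V}_{M}$ as follows. If $\min_{i}l_{i}\ge2$, each of the five permutations maps $\Omega_{l}$ onto some $\Omega_{\tilde{l}}$, and acts on the summand indexed by $l$ by moving the tensor factors accordingly. On such a summand, $a_{w}$ applies $P_{w}$ at site $0$, and $a_{w}'$ applies $P_{w}$ at site $1$. All letters act as zero on the other summands.

Words act by composition from right to left, and $1$ denotes the empty word. Write $g\simeq g'$ if $g-g'$ has rank $o(\dim\mathbb{V}_{M})$ as $M\to\infty$. Let $\mathcal{K}$ be the set of letters $u,\bar{u},\sigma,a_{w}'$. Then
\begin{equation}
\begin{gathered}t\bar{t}\simeq1,\qquad\bar{t}t\simeq1,\qquad ta_{w}\bar{t}\simeq a_{w}',\qquad ga_{w}\simeq a_{w}g\quad(g\in\mathcal{K}),\\
tu\bar{t}\simeq\sigma u,\qquad t\bar{u}\bar{t}\simeq\bar{u}\sigma,\qquad t\sigma\bar{t}\simeq u\sigma\bar{u},\qquad ta_{w}'\bar{t}\simeq\sigma a_{w}'\sigma.
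\end{gathered}
\label{eq:rel}
\end{equation}
Indeed, following the sites shows that each relation holds exactly on the summands with $\min_{i}l_{i}\ge5$, and the other summands form a fraction $O(1/M)$ of the space.

A \emph{rewriting} replaces a subword that is one side of a relation in \eqref{eq:rel} by the other side. The word $t^{i}a_{w}\bar{t}^{i}$ applies $P_{w}$ at site $i$. The next proposition derives from \eqref{eq:rel} that operations at different sites commute. Its proof is in Appendix \ref{app:rewrite}.

\begin{prop}
\label{prop:rewrite}For each $\beta\ge1$ there is an integer $L=O(4^{\beta})$ with the following property. Let $w\in\{0,1,2,*\}^{q\beta}$ have blocks $w^{0},\ldots,w^{\beta-1}$ of length $q$, and let
\[
f_{i}:=t^{i}a_{w^{i}}\bar{t}^{i},\qquad E_{w}:=f_{\beta-1}\cdots f_{0}.
\]
Let $E'$ be this product with $f_{i}$ omitted. Then $E_{w}$ can be transformed into $f_{i}E'$, and also into $E'f_{i}$, by at most $L$ rewritings, with all words of length at most $L$.
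\end{prop}

Let $\mathcal{G}$ be the set of words of length at most $3$. Place independent uniform vectors $X_{p}\in\mathbb{V}_{M}$ at the four corners $p$ of a square. For $g\in\mathcal{G}$, each corner $p$, and each ordered pair $(p,p')$ of adjacent corners, let
\begin{equation}
Y_{p}^{g}:=gX_{p},\qquad W_{pp'}^{g}:=X_{p'}+gX_{p}.\label{eq:model}
\end{equation}
These are $k:=12|\mathcal{G}|$ variables, among them $X_{p}=Y_{p}^{1}$. Let $\rho=\rho_{q}$ be a limit point, as $M\to\infty$, of their entropy vector divided by $\dim\mathbb{V}_{M}$. It is almost entropic, is invariant under the symmetries of the square, and has $\rho(\{i\})\le1$ for all $i$.

\begin{defn}
An \emph{$(n,\delta)$-realization} of $\rho$ is a tuple of random variables whose entropy vector is within $\delta$ of $n\rho$, and whose $i$-th variable takes at most $2^{n\rho(\{i\})+\delta}$ values for each $i\in[k]$.
\end{defn}

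\begin{thm}
\label{thm:force}If $\rho_{q}$ has an $(n,\delta)$-realization with $\delta\ge1$, then for every $\beta\ge1$ there is an $(n,\kappa)$-halving system of depth $q\beta$ with $\kappa=O(256^{\beta}\delta)$. The implied constant depends at most on $q$.
\end{thm}

The proof needs a construction and a lemma. Fix a realization, and name its variables as in \eqref{eq:model}. They need not be vectors; only their entropies are known. Apply a uniformly random element of the group generated by the left-right and top-bottom reflections of the square. This increases $\delta$ by at most $2$, so we may assume that the law is invariant under both reflections.

Say that $A$ \emph{determines} $B$ if $H(B|A)=O(\delta)$. The following statements are linear conditions on entropies that hold for $\rho$ by \eqref{eq:model}, so they hold for the realization.
\begin{enumerate}
\item[(R1)] Each $X_{p}$ and each $W_{pp'}^{g}$ has entropy $n+O(\delta)$. The two $X$ variables on a side have joint entropy $2n+O(\delta)$, even given all variables on the opposite side.
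\item[(R2)] $X_{p}$ determines $Y_{p}^{g}$, and the converse holds if $g\in\{1,t,\bar{t},a_{*\cdots*}\}$. Given $W_{pp'}^{g}$, the variables $Y_{p}^{g}$ and $X_{p'}$ determine each other.
\item[(R3)] Let $p,p'$ be opposite corners, and $p_{1},p_{2}$ the other two. If $h_{1}g_{1}\simeq h_{2}g_{2}$, then $(W_{pp_{1}}^{g_{1}},W_{p_{1}p'}^{h_{1}},W_{pp_{2}}^{g_{2}})$ determines $W_{p_{2}p'}^{h_{2}}$.
\item[(R4)] If $w_{i}=*$, the three variables obtained from $Y_{p}^{a_{w}}$ by changing $w_{i}$ to $0,1,2$ form an $O(\delta)$-halving of $Y_{p}^{a_{w}}$.
\end{enumerate}
For (R3), note that in the linear model $W_{p_{i}p'}^{h_{i}}+h_{i}W_{pp_{i}}^{g_{i}}=X_{p'}+h_{i}g_{i}X_{p}$ for $i=1,2$.

Given a tree with $N$ vertices and root $o$, we glue one copy of the square along each edge. Each vertex $z$ carries a tuple $\Theta_{z}$, distributed as the collection of all variables on a vertical side. First draw $\Theta_{o}$. For an edge from $z$ to a child $z'$, draw a copy of the realization conditionally on its left side being $\Theta_{z}$, and conditionally independently of everything drawn before. Its right side is $\Theta_{z'}$. Left-right symmetry makes this possible at every edge. Write $X_{z},Y_{z}^{g}$ for the variables at the top corner of $z$, and $W_{e}^{g}$ for those on the top side of the edge $e$, directed away from $o$. The bottom variables $\hat{X}_{z},\hat{W}_{e}^{g}$ have the same joint law as the top variables $X_{z},W_{e}^{g}$.

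A \emph{labeling} $\Lambda$ assigns an element of $\mathcal{G}$ to each edge. For a set $B$ of vertices, let
\[
W_{\Lambda}:=(W_{e}^{\Lambda(e)})_{e},\qquad F_{\Lambda}(B):=H(X_{B}|W_{\Lambda}).
\]
We have
\begin{equation}
H(X_{B}|X_{o},W_{\Lambda})=O(N\delta),\qquad I(\Theta_{o};W_{\Lambda})=O(N\delta).\label{eq:tree}
\end{equation}
The first bound follows from (R2). For the second, (R1) and the construction give $H((X_{z})_{z\neq o}|\Theta_{o})\ge(N-1)n-O(N\delta)$. By the first bound the same holds for $H(W_{\Lambda}|\Theta_{o})$, whereas $H(W_{\Lambda})\le(N-1)n+O(N\delta)$. We will also use the following elementary inequality, valid whenever $W$ is a function of $W'$:
\begin{equation}
0\le H(A|W)-H(A|W')\le I(X;W')+H(A|X,W).\label{eq:extra}
\end{equation}

\begin{lem}
\label{lem:move}Let $\Lambda,\Lambda'$ be labelings, and let $\nu$ map the vertices to $\mathcal{G}$, with $\nu=1$ at the root and at the leaves. Suppose $\nu(z')\Lambda(e)\simeq\Lambda'(e)\nu(z)$ for every edge $e$ from a vertex $z$ to a child $z'$. Then $|F_{\Lambda}(B)-F_{\Lambda'}(B)|=O(N\delta)$ for every set $B$ of leaves.
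\end{lem}
\begin{IEEEproof}
Let $W'$ consist of $W_{\Lambda}$, $\hat{W}_{\Lambda'}$, and for each $z$ the $W$ variable with label $\nu(z)$ directed from the top corner of $z$ to its bottom corner. By (R3), each component of $\hat{W}_{\Lambda'}$ is determined by three of the other $2N-1$ components. Thus $H(W')\le(2N-1)n+O(N\delta)$. By (R2), the $2N$ corner variables have conditional entropy $O(N\delta)$ given $(X_{o},W')$. By (R1), their joint entropy is at least $2Nn-O(N\delta)$. It follows that $H(X_{o}|W')\ge n-O(N\delta)$, i.e., $I(X_{o};W')=O(N\delta)$.

Wherever $\nu(z)=1$, the variables $X_{z}$ and $\hat{X}_{z}$ determine each other given $W'$. Hence also $I(\hat{X}_{o};W')=O(N\delta)$. By \eqref{eq:tree} and \eqref{eq:extra}, consecutive terms of
\[
F_{\Lambda}(B),\qquad H(X_{B}|W'),\qquad H(\hat{X}_{B}|W'),\qquad H(\hat{X}_{B}|\hat{W}_{\Lambda'})=F_{\Lambda'}(B)
\]
differ by $O(N\delta)$.
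\end{IEEEproof}
\medskip

Call an application of the lemma a \emph{move}. One move can replace a label by a $\simeq$-equivalent one, by taking $\nu\equiv1$. At a vertex $z$ that is neither the root nor a leaf, one move can also transfer a common right factor $g$ of all outgoing labels to the left end of the incoming label, or back, by taking $\nu(z)=g$. The labels must remain in $\mathcal{G}$.

A path \emph{spells} the word formed by writing its labels from right to left, starting nearest the root. On a path of $L$ edges without branching, we store a word with at most one letter per edge, and label the other edges $1$. Any two placements of a word are connected by $O(L^{2})$ moves. A rewriting between words of length at most $L$ also takes $O(L^{2})$ moves: gather the old subword on one edge, replace it, and spread out the new one.

\begin{IEEEproof}[Proof of Theorem \ref{thm:force}]
Take $L$ from Proposition \ref{prop:rewrite}. Consider the star that has, for each $w\in\{0,1,2,*\}^{q\beta}$, a leg of $L$ edges spelling $E_{w}$. Let $\Theta$ be the tuple at its center, $X_{w}$ the top variable at the end of leg $w$, and $W_{w}$ the part of $W_{\Lambda}$ on that leg.

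\emph{Step 1: Four legs.} Fix $w$ and a star in its block $w^{i}$. Consider the legs of $w$ and of its three refinements at that star, and let $W$ collect their four tuples $W_{v}$. We show that the three refinements give an $O(L^{4}\delta)$-halving of $X_{w}$ given $W$.

Form a new tree in which these four legs start at a vertex $z$, and $z$ is joined to a new root $o$ by a trunk of $L$ edges. The four legs have the same law as before. Suppose the labels on the trunk are all $1$ or $\bar{t}$. Then (R2) and \eqref{eq:tree} give $H(X_{z}|W_{\Lambda})\ge H(X_{o}|W_{\Lambda})-O(L\delta)\ge n-O(L\delta)$, so
\begin{equation}
I(X_{z};W_{\Lambda})=O(L\delta).\label{eq:trunk}
\end{equation}
Initially label the trunk by $1$. By \eqref{eq:extra}, for sets $B$ of leaves, $F_{\Lambda}(B)$ is within $O(L\delta)$ of $H(X_{B}|W)$. Each quantity in the definition of a halving is a sum of at most three terms $\pm F_{\Lambda}(B)$. Thus $O(L^{3})$ moves change it by $O(L^{4}\delta)$, and we may bound different quantities using different labelings.

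The word $E'$ of Proposition \ref{prop:rewrite} is the same on the four legs. Rewrite each leg into the form $f_{i}E'$, and transfer the common right factor $\bar{t}^{i}E'$ to the trunk. This takes $O(L^{3})$ moves. Leg $v$ now spells $t^{i}a_{v^{i}}$, and we place $a_{v^{i}}$ on its first edge. Write $Y_{v}$ for the variable $Y_{z}^{g}$ with $g=a_{v^{i}}$. By (R2), $Y_{v}$ and the end of leg $v$ each have conditional entropy $O(L\delta)$ given the other and $W_{\Lambda}$. The two conditional entropy bounds follow from (R4).

For the mutual information bound, instead rewrite each leg into the form $E'f_{i}$, transfer only $\bar{t}^{i}$ to the trunk, and again place $a_{v^{i}}$ on the first edge. Now \eqref{eq:trunk} holds, and $H(X_{v}|Y_{v},W_{\Lambda})=O(L\delta)$. For two distinct refinements $v,v'$, by (R2) and (R4),
\begin{align*}
I(X_{v};X_{v'}|W_{\Lambda}) & \le I(Y_{v};Y_{v'}|W_{\Lambda})+O(L\delta)\\
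 & \le I(Y_{v};Y_{v'})+I(Y_{v},Y_{v'};W_{\Lambda})+O(L\delta)=O(L\delta).
\end{align*}

\emph{Step 2: A common conditioning variable.} Conditioning on all the $W_{w}$ would accumulate an error from every leg. To avoid this, we use the strong functional representation lemma of Li and El Gamal \cite{sfrl}. For finite random variables $\Theta,W_{w}$, it provides a finite random variable $U_{w}$, independent of $\Theta$, such that $W_{w}$ is a function of $(\Theta,U_{w})$ and
\[
H(W_{w}|U_{w})\le I(\Theta;W_{w})+\log(I(\Theta;W_{w})+1)+4.
\]
By \eqref{eq:tree}, this is $O(L\delta)$. Draw each $U_{w}$ given $(\Theta,W_{w})$, conditionally independently of everything else, and let $U=(U_{w})_{w}$.

Take any set of at most four legs. Let $W$ and $U'$ collect their $W_{v}$ and $U_{v}$, and let $X_{B}$ be some of their end variables. The legs are conditionally independent given $\Theta$, and each $U_{v}$ is independent of $\Theta$. The remaining components of $U$ are therefore jointly independent of $(X_{B},U')$, so $H(X_{B}|U)=H(X_{B}|U')$. Moreover,
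\begin{align*}
0\le H(X_{B}|U')-H(X_{B}|U',W) & \le H(W|U'),\\
0\le H(X_{B}|W)-H(X_{B}|U',W) & \stackrel{(a)}{\le}I(\Theta;U'|W)\stackrel{(b)}{\le}H(W|U'),
\end{align*}
where (a) uses the Markov chain $U'-(\Theta,W)-X_{B}$, and (b) uses $I(\Theta;U')=0$. Hence
\[
|H(X_{B}|U)-H(X_{B}|W)|\le H(W|U')=O(L\delta).
\]
By Step 1, every required triple is an $O(L^{4}\delta)$-halving given $U$.

Finally, the leg of $*\cdots*$ uses only the labels $1,t,\bar{t},a_{*\cdots*}$. By (R2), \eqref{eq:tree} and the last display, $H(X_{*\cdots*}|U)\ge n-O(L\delta)$. This variable takes at most $2^{n+O(\delta)}$ values, so \eqref{eq:llr} gives $\Vert\iota(X_{*\cdots*}|U)-n\Vert=O(L\delta)$. Since $L^{4}=O(256^{\beta})$, the proof is complete.
\end{IEEEproof}

\section{Scaling of Complexity Profiles}

We pass between strings and random variables by the method of Hammer et al.\ \cite{hrsv}. The form that we need is proved in Appendix \ref{app:strings}.

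\begin{prop}
\label{prop:strings}Fix $q$, and let $\rho=\rho_{q}$.
\begin{itemize}
\item If a tuple of strings has a profile within $\delta\le n$ of $n\rho$, then $\rho$ has an $(n,\delta+O(\log n))$-realization.
\item For every $\epsilon>0$, there are arbitrarily large $n$ for which some tuple of strings has a profile within $\epsilon n$ of $n\rho$.
\end{itemize}
\end{prop}

Thus the direction of $\rho$ is a limit of directions of profiles. The ray through $\rho$ nevertheless stays far from every profile.

\begin{thm}
\label{thm:ray}Let $0<\gamma<1/9-8/q$. For all sufficiently large real $n$, the vector $\rho_{q}$ has no $(n,n^{\gamma})$-realization. Neither a quasi-uniform entropy vector nor a complexity profile is within $n^{\gamma}$ of $n\rho_{q}$.
\end{thm}
\begin{IEEEproof}
Suppose there is an $(n,\delta)$-realization with $\delta\ge1$. Let $m=\lceil\log n\rceil+1$ and $\beta=\lceil m/q\rceil$. Apply Theorem \ref{thm:force}, and keep the words whose last $q\beta-m$ digits are stars. This gives an $(n,\kappa)$-halving system of depth $m$ with $\kappa=O(n^{8/q}\delta)$. By Theorem \ref{thm:depth},
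\[
\delta=\Omega\left(n^{1/9-8/q}(\log n)^{-c_{0}}\right),
\]
which exceeds $n^{\gamma}+O(\log n)$ for large $n$. A quasi-uniform variable takes exactly $2^{H}$ values, where $H$ is its entropy, which gives the claim about quasi-uniform vectors. The claim about profiles follows from Proposition \ref{prop:strings}.
\end{IEEEproof}
\medskip

We can now answer the question from the introduction.

\begin{thm}
\label{thm:scale}For every $0<\gamma<1/9$ there is a $k$ such that the following holds for each $0<\lambda<1$. For infinitely many integers $n$, there is a $k$-tuple $x$ of strings of length at most $n$ such that every $k$-tuple $x'$ of strings satisfies
\[
\max_{\emptyset\neq I\subseteq[k]}\left|\KC(x_{I}')-\lambda\,\KC(x_{I})\right|>n^{\gamma}.
\]
\end{thm}
\begin{IEEEproof}
Choose $q$ and $\gamma'$ with $\gamma<\gamma'<1/9-8/q$. Let $\rho=\rho_{q}$, and let $k$ be its number of variables. Suppose the conclusion fails for some $\lambda$. Then for all large integers $N$, the profile of every tuple of strings of length at most $N$ can be scaled by $\lambda$ with error at most $N^{\gamma}$.

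Fix a large $n$. By Proposition \ref{prop:strings}, there are $n_{0}\ge n$ and a profile within $\epsilon_{0}n_{0}$ of $n_{0}\rho$, where $\epsilon_{0}=1/n$. Let $n_{i}=\lambda^{i}n_{0}$, and let $j$ be the last index with $n_{j}\ge n$.

Suppose $i<j$ and some tuple has a profile within $\epsilon_{i}n_{i}$ of $n_{i}\rho$, with $\epsilon_{i}\le1$. Each of its strings has complexity at most $2n_{i}$. Replace each string by its shortest program, taking the first one found when all programs of that length are run in parallel. This program can be computed from the string and its complexity, so the profile changes by $O(\log n_{i})$. The strings now have length at most $2n_{i}$. Scaling by $\lambda$ gives a profile within $\epsilon_{i+1}n_{i+1}$ of $n_{i+1}\rho$, where
\[
\epsilon_{i+1}=\epsilon_{i}+O(n_{i}^{\gamma-1}).
\]
The increments form a geometric series with sum $O(n^{\gamma-1})$, where the constant does not depend on $n_{0}$. For large $n$, all the $\epsilon_{i}$ therefore stay below $1$, and the induction reaches $j$. Since $n\le n_{j}<n/\lambda$, we obtain a profile within $O(n_{j}^{\gamma})$ of $n_{j}\rho$. This contradicts Theorem \ref{thm:ray} with exponent $\gamma'$.
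\end{IEEEproof}
\medskip

The choice $q=73$ already rules out \eqref{eq:q1}. We do not know whether the exponent $1/9$ is optimal. The last proof shrinks a tuple repeatedly, so it gives nothing for $\lambda>1$. We expect that the integers are the only factors for which logarithmic precision is always possible.

\begin{conjecture}
For every non-integer $\lambda>1$, there is a $k$ for which \eqref{eq:q1} cannot always be achieved.
\end{conjecture}

\appendix

\subsection{Proof of Proposition \ref{prop:rewrite}\label{app:rewrite}}

For $g\in\mathcal{K}$, let $\phi(g)$ be the right side of the relation for $tg\bar{t}$ in \eqref{eq:rel}. It is a word over $\mathcal{K}$ of length at most $3$. Extend $\phi$ to words letter by letter. If $\psi$ is a word over $\mathcal{K}$ of length $s$, then $t\psi\bar{t}$ becomes $\phi(\psi)$ after fewer than $2s$ rewritings: insert $\bar{t}t$ between consecutive letters, and then replace each $tg\bar{t}$. All words in this process have length at most $3s$.

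For $l\ge1$, the word $t^{l}a_{v}\bar{t}^{l}$ can therefore be transformed into $\phi^{l-1}(a_{v}')$ by $O(3^{l})$ rewritings, through words of length $O(3^{l})$. The resulting word is over $\mathcal{K}$, so a letter $a_{v'}$ can be moved across it. Undoing the transformation afterwards, we pass from $(t^{l}a_{v}\bar{t}^{l})a_{v'}$ to $a_{v'}(t^{l}a_{v}\bar{t}^{l})$ within the same bounds.

Let $i>i'$ and $l=i-i'$. Cancelling $\bar{t}^{i'}t^{i'}$ turns $f_{i}f_{i'}$ and $f_{i'}f_{i}$ into
\[
t^{i'}(t^{l}a_{w^{i}}\bar{t}^{l})a_{w^{i'}}\bar{t}^{i'}\qquad\text{and}\qquad t^{i'}a_{w^{i'}}(t^{l}a_{w^{i}}\bar{t}^{l})\bar{t}^{i'},
\]
respectively. Thus two adjacent factors can be exchanged by $O(3^{\beta})$ rewritings. The word $E_{w}$ has length $\beta^{2}$, and fewer than $\beta$ exchanges bring $f_{i}$ to either end. The number of rewritings and all lengths are $O(\beta3^{\beta})=O(4^{\beta})$.

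\subsection{Proof of Proposition \ref{prop:strings}\label{app:strings}}

For the first part, let $x$ be the tuple. Let $\mathcal{S}$ be the set of tuples $x'$ such that $\KC(x_{I}')\le\KC(x_{I})$ and $\KC(x'|x_{I}')\le\KC(x|x_{I})$ for all nonempty $I$. This set is finite, contains $x$, and can be enumerated given $O(\log n)$ bits. Hence $\log|\mathcal{S}|\ge\KC(x)-O(\log n)$.

Let $V$ be uniform on $\mathcal{S}$. Counting programs shows that $V_{I}$ takes fewer than $2^{\KC(x_{I})+1}$ values, and that $H(V|V_{I})\le\KC(x|x_{I})+1$. By symmetry of information, $\KC(x)=\KC(x_{I})+\KC(x|x_{I})+O(\log n)$. Therefore
\[
\KC(x_{I})+1\ge H(V_{I})=\log|\mathcal{S}|-H(V|V_{I})\ge\KC(x_{I})-O(\log n),
\]
and $V$ is the required realization.

For the second part, fix $M$ such that the normalized entropy vector of \eqref{eq:model} is within $\epsilon/2$ of $\rho$, and let $d_{M}=\dim\mathbb{V}_{M}$. Each sub-tuple $I$ is the image of a uniform element of $\mathbb{F}_{2}^{4d_{M}}$ under a linear map, and its entropy is the rank $r_{I}$ of that map. Take an incompressible string of $4Nd_{M}$ bits, and apply the $k$ linear maps to each of its $N$ blocks. This gives a $k$-tuple $x$ of strings. We can describe $x_{I}$ with $Nr_{I}+O(\log N)$ bits, and we can recover the original string from $x_{I}$ with $N(4d_{M}-r_{I})+O(\log N)$ further bits. Thus $\KC(x_{I})=Nr_{I}+O(\log N)$. Take $n=Nd_{M}$ with $N$ large.

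\end{document}
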